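\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Optimal constants in the Gillet--Soul\'e inequality]{The optimal constants in the Riemann--Roch inequality of Gillet and Soul\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}

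\begin{abstract}
The Riemann--Roch inequality of Gillet and Soul\'e compares the number of lattice points in a symmetric convex body $K\subset\RR^n$ with the product of the volume of $K$ and the number of lattice points in the polar body. We determine both optimal constants for all sufficiently large $n$. They are $1/((2n+1)2^n)$ and $(2n+1)n!/2^n$. In every dimension we determine them up to a factor $1+O(n^{-1/2})$. As an application we obtain the sharp Blichfeldt inequality for symmetric convex bodies of large dimension, with its equality case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a free $\ZZ$-module of rank $n$ with a norm on $M\otimes\RR$. We identify $M$ with $\ZZ^n$, and write $K$ for the unit ball, $K^\circ$ for its polar body and $G(A)$ for the number of lattice points in a set $A$. Arakelov geometry attaches to $M$ the three numbers
\[
\hat h^0(M)=\log G(K),\qquad \hat h^1(M)=\log G(K^\circ),\qquad \hat\chi(M)=\log\vol(K).
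\]
The Riemann--Roch formula $\hat h^0-\hat h^1=\hat\chi$ holds only up to an error, which is the logarithm of
\[
R(K)=\frac{G(K)}{G(K^\circ)\vol(K)}.
\]
Gillet and Soul\'e \cite{GS} proved that
\[
6^{-n}\le R(K)\le \frac{6^n}{\vol(K)\vol(K^\circ)},
\]
so that the error is bounded in terms of $n$ alone. This inequality is a basic tool for counting small sections of hermitian line bundles. In this paper we solve the problem of its best constants in all large dimensions.

\begin{MainTheorem}[cf. Corollary~\ref{cor:optimal}]\label{thm:A}
There is an absolute constant $n_0$ such that, for $n\ge n_0$,
\[
\inf_K R(K)=\frac{1}{(2n+1)2^n}\qquad\text{and}\qquad \sup_K R(K)=\frac{(2n+1)\,n!}{2^n},
\]
where $K$ runs over the symmetric convex bodies in $\RR^n$. For every $n\ge1$ and every such $K$,
\[
\frac{1}{2(n+\sqrt n+1)2^n}\le R(K)\le\frac{2(n+\sqrt n+1)\,n!}{2^n}.
\]
\end{MainTheorem}

The closest earlier work known to us is that of Henze \cite{He}, who considered bodies whose lattice points span $\RR^n$. For fixed $\epsilon\in(0,1]$ and large $n$ he proved that $G(K)\le n!\vol(K)/(2-\epsilon)^n$, a symmetric counterpart of Blichfeldt's inequality. He deduced that $G(K)\vol(K^\circ)\le(\pi+\epsilon)^n$, which improves the constant $6^n$ for these bodies. We obtain the sharp form of both estimates.

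\begin{MainTheorem}[cf. Corollary~\ref{cor:Blichfeldt}]\label{thm:B}
Let $n\ge n_0$, and let $K\subset\RR^n$ be a symmetric convex body whose lattice points span $\RR^n$. Then
\[
G(K)\vol(K^\circ)\le(2n+1)2^n\qquad\text{and}\qquad G(K)\le\frac{(2n+1)\,n!}{2^n}\vol(K).
\]
In each inequality, equality holds if and only if $K$ is a unimodular cross-polytope.
\end{MainTheorem}

Some restriction on $n$ is necessary, because the first inequality fails for $n=2$ (cf. Remark~\ref{rem:hexagon}). Our proof uses compactness and gives no numerical value for $n_0$, and we do not determine the exact constants for $2\le n<n_0$.

Both theorems rest on the next estimate. We put
\[
Q(K)=\frac{2^{n-1}(G(\Int K)+1)}{\vol(K)}.
\]
The convex body theorem of Minkowski and van der Corput says that $Q(K)\ge1$. We show that $Q(K)$ also controls the lattice points of the polar body.

\begin{MainTheorem}[cf. Theorems~\ref{thm:all} and \ref{thm:large}]\label{thm:C}
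Let $K\subset\RR^n$ be a symmetric convex body. Then
\[
G(K^\circ)\le 2(n+\sqrt n+1)\,Q(K).
\]
If $n\ge n_0$ and $Q(K)\ge4/3$, then $G(K^\circ)<2nQ(K)+1$.
\end{MainTheorem}

We describe the method in the case $G(\Int K)=1$. The interior of $C=\frac12K$ then embeds in the torus $\RR^n/\ZZ^n$, and we apply Parseval's formula to three spaces of functions on $C$.

\emph{Constant functions.} This is Siegel's proof of Minkowski's theorem \cite{Si}. A point $s\in K^\circ\cap\ZZ^n$ maps $C$ into $[-\frac12,\frac12]$, and the multiples of $s$ contribute to Parseval's sum unless $\langle s,x\rangle$ is uniformly distributed on this interval. For the cube all these distributions are uniform, so constant functions do not see the extremal case.

\emph{Linear functions.} If $\langle s,x\rangle$ is almost uniformly distributed, then the space of linear functions has a definite amount of Fourier mass on $\ZZ s$. Since this space has dimension $n$, we obtain the first part of Theorem~\ref{thm:C}. Counting frequencies by the trace of a projection is familiar from Landau's density theorems \cite{La}.

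\emph{Quadratic functions.} By convexity, two almost uniformly distributed linear functions are either almost equal up to sign or almost independent. Suppose that the previous bound is nearly attained. Then there are about $(nQ(K))^2/2$ independent pairs, while the quadratic forms have enough Fourier mass for only about $n^2Q(K)/2$ of them. Thus $Q(K)$ is close to $1$.

\medskip
Section~1 contains the Fourier estimate and two lemmas on uniform distributions. The two parts of Theorem~\ref{thm:C} are proved in Sections~2 and 3. The upper bounds for $R(K)$ and the second inequality of Theorem~\ref{thm:B} also require the symmetric Mahler inequality. That inequality is not ours; we recall its recent proof in Section~4. In Section~5 we deduce Theorems~\ref{thm:A} and \ref{thm:B}.

\subsection*{Conventions and terminology}
The following notation and facts are used throughout.

\smallskip\noindent
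1. A \emph{symmetric convex body} is a compact convex set $K\subset\RR^n$ with $K=-K$ and non-empty interior $\Int K$. Its polar body is
\[
K^\circ=\{s\in\RR^n\mid |\langle s,x\rangle|\le1\text{ for all }x\in K\},
\]
and $(K^\circ)^\circ=K$. We put $G(A)=\#(A\cap\ZZ^n)$.

\smallskip\noindent
2. A \emph{unimodular cube} is the image of $[-1,1]^n$ under an element of $GL_n(\ZZ)$. A \emph{unimodular cross-polytope} is the polar body of a unimodular cube.

\smallskip\noindent
3. We write $I=[-\frac12,\frac12]$ and $e(t)=\exp(2\pi it)$. When $K$ is given, $X$ denotes a random point uniformly distributed in $C=\frac12K$. For $s\in\ZZ^n$ we put
\[
Y_s=\langle s,X\rangle\qquad\text{and}\qquad e_s=e(Y_s).
\]
The complex Hilbert space $L^2(C)$ has the norm $\|F\|=(\EE|F(X)|^2)^{1/2}$. We abbreviate $Q(K)$ to $Q$.

\smallskip\noindent
4. We use the following standard facts on log-concave probability measures (cf. \cite{Bo}). The uniform measure on a convex body is log-concave, and log-concavity is preserved by linear images and by weak limits. A log-concave probability measure on $\RR^2$ either is supported on a line or has a log-concave density. The marginals of a log-concave function are log-concave.

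\section{Fourier coefficients and uniform distributions}

\subsection{A trace inequality}
Let $K\subset\RR^n$ be a symmetric convex body.

\begin{Lemma}\label{lem:trace}
Let $W$ be a finite dimensional subspace of $L^2(C)$ and $\Pi_W$ the orthogonal projection onto $W$. Then
\[
\sum_{s\in\ZZ^n}\|\Pi_We_s\|^2\le Q\dim W.
\]
In particular, $Q\ge1$.
\end{Lemma}

\begin{proof}
Put $\kappa=(G(\Int K)+1)/2$ and $v=\vol(C)$, so that $Q=\kappa/v$. Suppose that $x_1,\dots,x_r$ are distinct points of $\Int C$ which are congruent modulo $\ZZ^n$, and that $x_1$ is the smallest in the lexicographic order. Then $0$ and $\pm(x_j-x_1)$, $2\le j\le r$, are $2r-1$ distinct lattice points of $\Int K$. Hence $r\le\kappa$.

Extend $F\in L^2(C)$ by zero outside $\Int C$, and put $\widetilde F(x)=\sum_{m\in\ZZ^n}F(x+m)$. At most $\kappa$ terms are non-zero, so $|\widetilde F(x)|^2\le\kappa\sum_m|F(x+m)|^2$. Parseval's formula on $\RR^n/\ZZ^n$ gives
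\[
v^2\sum_{s\in\ZZ^n}|\EE[F\,\overline{e_s}]|^2=\int_{\RR^n/\ZZ^n}|\widetilde F|^2\le\kappa v\|F\|^2 .
\]
We sum this over an orthonormal basis of $W$. For the last assertion, take for $W$ the constants and keep the term $s=0$.
\end{proof}

We shall bound the terms of the sum from below by
\begin{equation}\label{eq:test}
\|\Pi_We_s\|^2\ge\frac{|\EE[Fe_s]|^2}{\EE[F^2]}\qquad(F\in W\text{ real and non-zero}).
\end{equation}

\subsection{Two lemmas on uniform distributions}
The first lemma shows that a linear relation in $K^\circ$ forces a definite loss in Minkowski's theorem.

\begin{Lemma}\label{lem:relation}
Assume that $G(\Int K)=1$. Choose one vector from each pair $\pm s$ of non-zero lattice points of $K^\circ$. If the chosen vectors are linearly dependent, then $Q\ge4/3$.
\end{Lemma}

\begin{proof}
The set $\Int C$ embeds in $\RR^n/\ZZ^n$, and its image $C'$ has measure $1/Q$. For $s\ne0$ and a uniformly distributed point $x$ of the torus, let $U_s\in[-\frac12,\frac12)$ be the representative of $\langle s,x\rangle$ modulo $\ZZ$. Linearly independent vectors $s$ give independent variables $U_s$, each uniformly distributed on $I$. If $s\in K^\circ$ and $x\in\Int C$, then $U_s=\langle s,x\rangle$.

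If $K^\circ$ contains a non-zero lattice vector which is not primitive, then it contains $2s$ for some non-zero $s\in\ZZ^n$. In this case $|U_s|\le1/4$ on $C'$, so $Q\ge2$.

Otherwise a minimal relation among the chosen vectors involves at least three of them. Dividing by a coefficient of least absolute value, we write it as $s_0=a_1s_1+\dots+a_ks_k$, where $k\ge2$, $|a_j|\ge1$, and $s_1,\dots,s_k$ are linearly independent. Then
\[
1/Q\le\PP\bigl(|a_1U_{s_1}+\dots+a_kU_{s_k}|\le\tfrac12\bigr).
\]
If $Z$ has an even log-concave density, then $\PP(|Z+t|\le\frac12)$ is a non-increasing function of $|t|$. By conditioning, the probability above does not decrease when we replace $a_3,\dots,a_k$ by $0$, then $a_2$ by $1$, and then $a_1$ by $1$. Thus $1/Q\le\PP(|U_{s_1}+U_{s_2}|\le\frac12)=3/4$.
\end{proof}

The second lemma uses the equality case of the one dimensional Pr\'ekopa--Leindler inequality. We include the usual transport argument.

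\begin{Lemma}\label{lem:dichotomy}
Let $(U,V)$ be a random vector with an even log-concave distribution on $\RR^2$. If both $U$ and $V$ are uniformly distributed on $I$, then either $U$ and $V$ are independent, or $V=U$, or $V=-U$.
\end{Lemma}

\begin{proof}
If the distribution is supported on a line, then $V=cU$ with $|c|=1$. So we assume that it has a log-concave density $f$. The first marginal of $f$ is log-concave, hence continuous on $(-\frac12,\frac12)$. Thus $f_u=f(u,\cdot)$ is a log-concave probability density for every $|u|<\frac12$. Let $T_u:(0,1)\to\RR$ be its quantile function. It is of class $C^1$, and $f_u(T_u)T_u'=1$.

Let $|u|,|u'|<\frac12$, and put $m=(u+u')/2$ and $T=(T_u+T_{u'})/2$. By log-concavity,
\[
f_m(T)\,T'\ge\frac{T_u'+T_{u'}'}{2\sqrt{T_u'T_{u'}'}}\ge1 .
\]
The integral of the left side over $(0,1)$ is at most $1$, so equality holds throughout. Therefore $T_u'=T_{u'}'$ and $T=T_m$. It follows that the $f_u$ are translates of one another, and that $u\mapsto T_u(\frac12)$ is midpoint affine. This function is bounded, so it is affine. Hence $V=cU+Z$, where $Z$ is independent of $U$ and has a density.

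If $c\ne0$, the density of $V$ is the convolution of a bounded function with an integrable function, and so is continuous on $\RR$. This is impossible for the uniform distribution. Thus $c=0$.
\end{proof}

\section{An estimate in every dimension}

Let $K\subset\RR^n$ be a symmetric convex body, and write $G(K^\circ)=2N+1$. Let $P$ contain one vector from each pair $\pm s$ of primitive lattice vectors in $K^\circ$. For $s\in P$ let $l_s$ be the largest integer $l$ with $ls\in K^\circ$, so that
\[
N=\sum_{s\in P}l_s .
\]
The variable $l_sY_s$ has a bounded even density $q_s$ supported on $I$. We measure its distance from the uniform density by
\[
a_s=\int_I(q_s-1)^2=\int_Iq_s^2-1 .
\]

\begin{Proposition}\label{prop:two}
With this notation the following inequalities hold.
\begin{enumerate}
\item $\displaystyle\sum_{s\in P}(l_s-1)+\sum_{s\in P}l_sa_s\le Q-1$.
\item $\displaystyle\sum_{s\in P}l_s\Bigl(1-\frac2{\sqrt5}\sqrt{a_s}\Bigr)\le nQ$.
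\end{enumerate}
\end{Proposition}

\begin{proof}
The density of $Y_s$ is $p_s(y)=l_sq_s(l_sy)$, which is supported on $I$. The subgroups $\ZZ s$, $s\in P$, meet one another only in $0$.

(1) By Parseval's formula on $I$,
\[
\sum_{k\ne0}|\EE[e_{ks}]|^2=\int_Ip_s^2-1=l_s(1+a_s)-1 .
\]
We apply Lemma~\ref{lem:trace} to the constant functions, noting that the frequency $0$ contributes $1$.

(2) Let $W$ be the space of linear forms, so that $\dim W=n$. We have $\EE[Y_s]=0$. By \eqref{eq:test} with $F=Y_s$, and Parseval's formula for $yp_s(y)$,
\[
\sum_{k\ne0}\|\Pi_We_{ks}\|^2\ge\frac{\int_Iy^2p_s(y)^2\,dy}{\int_Iy^2p_s(y)\,dy}
=l_s\,\frac{\int_It^2q_s(t)^2\,dt}{\int_It^2q_s(t)\,dt}.
\]
Now $\int_It^2\,dt=1/12$ and $\int_I(12t^2-1)^2\,dt=4/5$. Two applications of the Cauchy--Schwarz inequality give
\[
\frac{\int_It^2q_s^2}{\int_It^2q_s}\ge12\int_It^2q_s=1+\int_I(12t^2-1)(q_s-1)\ge1-\frac2{\sqrt5}\sqrt{a_s}.
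\]
We sum over $s\in P$ and apply Lemma~\ref{lem:trace}.
\end{proof}

\begin{Theorem}\label{thm:all}
Every symmetric convex body $K\subset\RR^n$ satisfies $G(K^\circ)\le2(n+\sqrt n+1)Q$, that is,
\[
G(K^\circ)\vol(K)\le(n+\sqrt n+1)\,2^n\,(G(\Int K)+1).
\]
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:two}(1),
\[
\sum_{s\in P}l_s\sqrt{a_s}\le\Bigl(N\sum_{s\in P}l_sa_s\Bigr)^{1/2}\le\sqrt{NQ}.
\]
Thus, by Proposition~\ref{prop:two}(2), the number $x=N/Q$ satisfies $x\le n+\frac2{\sqrt5}\sqrt x$. Solving this quadratic inequality, we get
\[
x\le n+\frac25+\sqrt{\frac45\Bigl(n+\frac15\Bigr)}\le n+\sqrt n+\frac25 .
\]
Since $Q\ge1$, we have $2N+1\le(2x+1)Q\le2(n+\sqrt n+1)Q$.
\end{proof}

\section{An estimate in large dimension}

In this section we remove the term $\sqrt n$ when $Q$ is not close to $1$. We keep the notation of Section~2.

\begin{Theorem}\label{thm:large}
There is an absolute constant $n_0\ge5$ with the following property. If $n\ge n_0$ and $K\subset\RR^n$ is a symmetric convex body with $Q\ge4/3$, then $N<nQ$.
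\end{Theorem}

\begin{proof}
Suppose that there is a sequence of bodies with $n\to\infty$, $Q\ge4/3$ and $N\ge nQ$. Below, $o(1)$ denotes a quantity which tends to $0$ along this sequence, uniformly in the lattice vectors involved. We do not assume that $Q$ is bounded.

Put
\[
S=\{s\in P\mid l_s=1\text{ and }a_s\le n^{-1/2}\}.
\]
By Proposition~\ref{prop:two}(1), we have $\#P\ge N-Q$. Moreover, at most $Q$ elements of $P$ have $l_s\ge2$, and at most $Q\sqrt n$ have $a_s>n^{-1/2}$. Hence
\begin{equation}\label{eq:S}
\#S\ge(n-\sqrt n-2)Q=(1-o(1))\,nQ .
\end{equation}

For $s,t\in S$ the distribution of $(Y_s,Y_t)$ is even, log-concave and supported on $I^2$. Its marginals tend to the uniform distribution. By Lemma~\ref{lem:dichotomy}, every weak limit of such distributions is that of one of the pairs
\[
(U,U),\qquad(U,-U),\qquad(U,U'),
\]
where $U$ and $U'$ are independent and uniform on $I$. The probability measures on $I^2$ form a compact metrizable space. Therefore the distribution of $(Y_s,Y_t)$ is at distance $o(1)$ from one of these three, uniformly in $s$ and $t$. For large $n$ it is clear which one, and we write $s\sim t$ in the first two cases. Thus
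\[
\min_\pm\|Y_s\pm Y_t\|^2=
\begin{cases}o(1)&\text{if }s\sim t,\\ \frac16+o(1)&\text{otherwise}.\end{cases}
\]
By the triangle inequality, $\sim$ is an equivalence relation for large $n$. Let $A_1,\dots,A_r$ be its classes, and fix $s_j\in A_j$. Changing the signs of some elements of $P$, we may assume that $\|Y_s-Y_{s_j}\|=o(1)$ for all $s\in A_j$. With $Z_j=Y_{s_j}$ we have
\begin{equation}\label{eq:orth}
\EE[Z_iZ_j]=\tfrac1{12}\delta_{ij}+o(1).
\end{equation}

For integers $k\ne0$ and $L\ge1$ we put
\[
c_k=\frac{|\EE[Ue(kU)]|^2}{\EE[U^2]}=\frac3{\pi^2k^2},\qquad\theta_L=\sum_{0<|k|\le L}c_k .
\]
Then $\theta_L\to1$ as $L\to\infty$.

\begin{Claim}\label{claim:lower}
$r\ge(1-o(1))\,nQ$.
\end{Claim}

Put $B_j=A_j+A_j-A_j$. Non-empty finite subsets of $\ZZ^n$ satisfy $\#(A+A')\ge\#A+\#A'-1$, so $\#B_j\ge3\#A_j-2$. For $w\in B_j$ we have $\|Y_w-Z_j\|=o(1)$.

Fix $L$. For large $n$ the vectors $kw$, indexed by $1\le j\le r$, $w\in B_j$ and $0<|k|\le L$, are pairwise distinct. Indeed, if $kw=k'w'$ with $w\in B_i$ and $w'\in B_j$, then $\|kZ_i-k'Z_j\|=o(1)$. By \eqref{eq:orth} this forces $i=j$ and $k=k'$, and hence $w=w'$.

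Let $W$ be the space of linear forms. For $w\in B_j$ we have $\|e_{kw}-e(kZ_j)\|=o(1)$, so \eqref{eq:test} with $F=Z_j$ gives
\[
\|\Pi_We_{kw}\|^2\ge c_k-o(1).
\]
By Lemma~\ref{lem:trace}, $(\theta_L-o(1))\sum_j\#B_j\le nQ$. Since $L$ is arbitrary,
\[
3\#S-2r\le\sum_j\#B_j\le(1+o(1))\,nQ .
\]
Together with \eqref{eq:S}, this proves the claim.

\begin{Claim}\label{claim:upper}
$r(r-1)\le(1+o(1))\,n^2Q$.
\end{Claim}

Fix $L$ again, and consider the vectors
\[
ks_i+k's_j\qquad(1\le i<j\le r,\quad0<|k|,|k'|\le L).
\]
A coincidence between two of them would give a vanishing non-trivial integral combination of at most four of the $Z_j$, with coefficients of absolute value at most $2L$. By \eqref{eq:orth}, the squared norm of such a combination is at least $\frac1{12}-o(1)$. So these vectors are pairwise distinct for large $n$.

Now let $W$ be the space of quadratic forms, of dimension $n(n+1)/2$. For $i<j$ the distribution of $(Z_i,Z_j)$ is at distance $o(1)$ from that of $(U,U')$. Hence \eqref{eq:test} with $F=Z_iZ_j$ gives
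\[
\|\Pi_We_{ks_i+k's_j}\|^2\ge\frac{|\EE[Z_iZ_j\,e(kZ_i+k'Z_j)]|^2}{\EE[Z_i^2Z_j^2]}=c_kc_{k'}+o(1).
\]
By Lemma~\ref{lem:trace},
\[
(\theta_L^2-o(1))\,\frac{r(r-1)}2\le Q\,\frac{n(n+1)}2 .
\]
Since $L$ is arbitrary, this proves the claim.

\medskip
Claims~\ref{claim:lower} and \ref{claim:upper} give $(1-o(1))n^2Q^2\le(1+o(1))n^2Q$. Hence $Q\le1+o(1)$, which contradicts $Q\ge4/3$.
\end{proof}

\section{The volume product}

Nothing in this section is new. Theorem~\ref{thm:Mahler} is the symmetric case of Mahler's conjecture. The proof, including the conformal map below, is the one we recall from the 2026 preprint \cite{OA}. As we quote that work from memory, we write the argument out in full.

\begin{Lemma}\label{lem:lens}
There are an even continuous function $\lambda$ on $[-1,1]$ and a homeomorphism $\Phi$ of the closed unit disc onto the closure of
\[
D=\{\zeta\in\CC\mid|\operatorname{Im}\zeta|<1,\ |\operatorname{Re}\zeta|<\lambda(\operatorname{Im}\zeta)\}
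\]
with the following properties.
\begin{enumerate}
\item $\lambda$ is positive and real analytic on $(-1,1)$, and all its Taylor coefficients of even order at $0$ are non-zero.
\item $\Phi$ maps the open disc conformally onto $D$, and $\Phi(0)=0$.
\item $\Phi(\pm\exp(\pi it/2))=\pm(\lambda(t)+it)$ for $|t|\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put
\[
\Phi(w)=\frac8{\pi^2}\sum_{k\ge0}\frac{(-1)^kw^{2k+1}}{(2k+1)^2}.
\]
This function is odd and continuous on the closed disc. Since $w\Phi'(w)=\frac8{\pi^2}\arctan w$, it extends holomorphically across the unit circle away from $\pm i$. For $\gamma(t)=\Phi(\exp(\pi it/2))$ we find
\[
\gamma(0)\in\RR,\qquad\gamma'(0)=i,\qquad\gamma''(t)=-\frac1{\cos(\pi t/2)}\quad(|t|<1).
\]
Thus $\gamma(t)=\lambda(t)+it$, where $\lambda$ is real, even and strictly concave. Moreover $\lambda(\pm1)=\operatorname{Re}\Phi(\pm i)=0$. This gives (3). It also gives (1), because the even Taylor coefficients of $1/\cos$ are positive. Finally, $\Phi$ maps the unit circle bijectively onto the Jordan curve $\partial D$, so the remaining assertions follow from the argument principle.
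\end{proof}

\begin{Theorem}\label{thm:Mahler}
Every symmetric convex body $K\subset\RR^n$ satisfies $\vol(K)\vol(K^\circ)\ge4^n/n!$.
\end{Theorem}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. By approximation we may assume that $K^\circ=\conv(\pm b_1,\dots,\pm b_m)$, where any $n$ of the $b_j$ are linearly independent. We regard the $b_j$ as complex linear forms on $\CC^n$, and put
\[
\Omega=\{z\in\CC^n\mid b_j(z)\in D\text{ for all }j\}.
\]
Let $J$ run over the $n$-element subsets of $\{1,\dots,m\}$, and let $d_J$ be the absolute value of the determinant of $(b_j)_{j\in J}$. For $w=(w_j)_{j\in J}$ in the closed unit polydisc, let $z_J(w)$ be the solution of $b_j(z)=\Phi(w_j)$, $j\in J$. Let $\pi_J$ be the normalized Haar measure of the closed set
\[
E_J=\{w\in(S^1)^J\mid b_j(z_J(w))\in\overline D\text{ for all }j\}.
\]

\begin{Claim}
$\sum_J\pi_J\ge1$.
\end{Claim}

For an integer $k\ge1$ put $f_j(z)=\Phi^{-1}(b_j(z))^k$. The map $f=(f_1,\dots,f_m)$ is proper from $\Omega$ to the open unit polydisc. It vanishes only at $0$, where $|f(z)|=O(|z|^k)$. By the monotonicity formula and the comparison theorem for generalized Lelong numbers \cite[Chapter~III, \S5 and \S7]{De}, the quantity
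\[
\frac{n!}{\pi^n\rho^{2n}}\int_{\{|f|<\rho\}}\sum_J\Bigl|\det\Bigl(\frac{\partial f_j}{\partial z_i}\Bigr)_{j\in J,\,1\le i\le n}\Bigr|^2\,d\vol(z)
\]
is non-decreasing in $\rho\in(0,1)$, and its limit as $\rho\to0$ is at least $k^n$. Let $\rho\to1$. In the term indexed by $J$ we substitute $\Phi^{-1}(b_j(z))=t_j^{1/2k}w_j$ for $j\in J$, with $t_j>0$ and $|w_j|=1$. This gives
\[
1\le n!\sum_J\int_{t_j>0,\ \sum t_j<1}\operatorname{Haar}\{w\mid z_J((t_j^{1/2k}w_j)_j)\in\Omega\}\,dt .
\]
For fixed $t$ and $w\notin E_J$, the condition in braces fails when $k$ is large. The simplex of integration has volume $1/n!$. So the claim follows from Fatou's lemma as $k\to\infty$.

\begin{Claim}
$\sum_J\pi_J\le4^{-n}n!\vol(K)\vol(K^\circ)$.
\end{Claim}

By Lemma~\ref{lem:lens}(3), the image under $\Phi$ of a uniform point of $S^1$ is $\epsilon\lambda(\tau)+i\tau$, where $\tau$ is uniform on $[-1,1]$ and $\epsilon$ is an independent uniform sign. Write $z=y+ix$ with $x,y\in\RR^n$. All the $b_j(z)$ lie in $\overline D$ if and only if $x\in K$ and $y$ lies in the polytope
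\[
\Delta_x=\{y\in\RR^n\mid|b_j(y)|\le\lambda(b_j(x))\text{ for all }j\}.
\]
Let $V(x)$ be the set of pairs $(J,\epsilon)$, with $\epsilon\in\{\pm1\}^J$, for which the solution $y$ of $\epsilon_jb_j(y)=\lambda(b_j(x))$, $j\in J$, lies in $\Delta_x$. The substitution $\tau_j=b_j(x)$ gives
\[
\sum_J\pi_J=4^{-n}\int_K\sum_{(J,\epsilon)\in V(x)}d_J\,dx .
\]

Let $x\in\Int K$, and suppose that $n+1$ of the hyperplanes $\pm b_j(y)=\lambda(b_j(x))$ have a common point. Their indices are distinct, because $\lambda(b_j(x))>0$. The linear relation among the corresponding $b_j$ then yields an equation $\sum\alpha_j\lambda(b_j(x))=0$ with $n+1$ non-zero coefficients $\alpha_j$, and only finitely many such equations occur. None of them holds identically on $\Int K$. Otherwise Lemma~\ref{lem:lens}(1) would give $\sum\alpha_jb_j^d=0$ for all even $d$, whereas high powers of pairwise non-proportional linear forms are linearly independent.

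By analyticity, no $n+1$ of the hyperplanes meet for almost every $x$. For such $x$, distinct elements of $V(x)$ give distinct vertices of $\Delta_x$, and the normal cone at the vertex given by $(J,\epsilon)$ is generated by the $\epsilon_jb_j$, $j\in J$. Therefore the simplices $\conv(\{0\}\cup\{\epsilon_jb_j\}_{j\in J})$ have disjoint interiors. They lie in $K^\circ$ and have volumes $d_J/n!$. So the integrand is at most $n!\vol(K^\circ)$. This proves the claim, and with it the theorem.
\end{proof}

\section{The optimal Riemann--Roch inequalities}

Let $n_0$ be as in Theorem~\ref{thm:large}. If one of the two counts is restricted to interior points, the optimal constants are attained.

\begin{Theorem}\label{thm:sharp}
Let $n\ge n_0$, and let $K\subset\RR^n$ be a symmetric convex body.
\begin{enumerate}
\item $G(K^\circ)\vol(K)\le(2n+1)2^n\,G(\Int K)$, with equality if and only if $K$ is a unimodular cube.
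\item $G(K)\le(2n+1)\,n!\,2^{-n}\vol(K)\,G(\Int K^\circ)$, with equality if and only if $K$ is a unimodular cross-polytope.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The number $G(\Int K)$ is odd. If it is at least $3$, then Theorem~\ref{thm:all} gives
\[
G(K^\circ)\vol(K)\le\tfrac43(n+\sqrt n+1)2^nG(\Int K)<(2n+1)2^nG(\Int K),
\]
because $4\sqrt n+1<2n$ for $n\ge5$.

So we assume that $G(\Int K)=1$. Then $Q=2^n/\vol(K)$, and the inequality to be proved is
\[
2N+1\le(2n+1)Q .
\]
If $N>n$, then $Q\ge4/3$ by Lemma~\ref{lem:relation}. Hence $N<nQ$ by Theorem~\ref{thm:large}, and the inequality is strict. If $N\le n$, the inequality follows from $Q\ge1$, and equality means that $N=n$ and $Q=1$.

In the latter case, let $\pm s_1,\dots,\pm s_n$ be the non-zero lattice points of $K^\circ$. By Lemma~\ref{lem:relation}, the $s_j$ are linearly independent. The body $K$ has volume $2^n$ and is contained in the parallelepiped
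\[
\{x\mid|\langle s_j,x\rangle|\le1\text{ for all }j\},
\]
whose volume is $2^n/|\det(s_1,\dots,s_n)|$. So the determinant is $\pm1$ and $K$ is this parallelepiped. Conversely, a unimodular cube has $G(\Int K)=1$, $G(K^\circ)=2n+1$ and $\vol(K)=2^n$.

(2) By Theorem~\ref{thm:Mahler} and by (1) applied to $K^\circ$,
\[
\frac{4^n\,G(K)}{n!\vol(K)}\le G(K)\vol(K^\circ)\le(2n+1)2^nG(\Int K^\circ).
\]
If the two ends are equal, then $K^\circ$ is a unimodular cube. Conversely, a unimodular cross-polytope has volume $2^n/n!$ and gives equality.
\end{proof}

\begin{Corollary}\label{cor:optimal}
Theorem~\ref{thm:A} holds. In particular, every normed free $\ZZ$-module $M$ of rank $n\ge n_0$ satisfies
\[
-\log(2n+1)\le\hat h^0(M)-\hat h^1(M)-\hat\chi(M)+n\log2\le\log n!+\log(2n+1),
\]
and neither bound can be improved.
\end{Corollary}

\begin{proof}
Since $G(\Int K)\le G(K)$ and $G(\Int K^\circ)\le G(K^\circ)$, Theorem~\ref{thm:sharp} gives both bounds for $n\ge n_0$. For $\frac12<t<1$ put $K_t=[-t,t]^n$. Then $G(K_t)=1$ and $G(K_t^\circ)=2n+1$, so
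\[
R(K_t)=\frac1{(2n+1)(2t)^n},\qquad R(K_t^\circ)=\frac{(2n+1)\,n!\,t^n}{2^n}.
\]
Letting $t\to1$ shows that the bounds are optimal.

For arbitrary $n$, the lower bound for $R(K)$ follows from Theorem~\ref{thm:all}, as $G(\Int K)+1\le2G(K)$. The upper bound follows from the lower bound for $R(K^\circ)$, because Theorem~\ref{thm:Mahler} gives
\[
R(K)R(K^\circ)=\frac1{\vol(K)\vol(K^\circ)}\le\frac{n!}{4^n}.\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:Blichfeldt}
Theorem~\ref{thm:B} holds.
\end{Corollary}

\begin{proof}
Let $s$ be a lattice point of $\Int K^\circ$. For every $x\in K\cap\ZZ^n$, the integer $\langle s,x\rangle$ has absolute value less than $1$, so it is zero. These $x$ span $\RR^n$, and hence $s=0$. Thus $G(\Int K^\circ)=1$. We now apply Theorem~\ref{thm:sharp}(1) to $K^\circ$ and Theorem~\ref{thm:sharp}(2) to $K$.
\end{proof}

\begin{Remark}\label{rem:hexagon}
Let $H=\conv(\pm(1,0),\pm(0,1),\pm(1,1))$. Then $G(H)=7$ and $\vol(H^\circ)=3$, so $G(H)\vol(H^\circ)=21>20$ (cf. \cite{He}). Hence Theorem~\ref{thm:sharp}(1) is false for $n=2$. We do not know whether it holds for every $n\ge3$. The bodies $K_t$ and $K_t^\circ$ show that, in every dimension, the general bounds of Theorem~\ref{thm:A} are optimal up to the factor $1+(2\sqrt n+1)/(2n+1)$.
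\end{Remark}

\end{document}
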